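\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[matrix,arrow]{xy}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\swapnumbers
\newtheorem{para}[equation]{}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Rg}{Ring}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cross}{cr}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\rZ}{\widetilde{\mathbb Z}}
\newcommand{\bB}{\mathbf B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Sy}{\mathcal S}
\newcommand{\Z}{\mathcal Z}
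\newcommand{\Bim}{\mathrm{Bim}}
\newcommand{\Bud}{\mathcal{B}ud}
\newcommand{\FGL}{\mathcal{FGL}^{\mathrm{str}}}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\sm}{\wedge}

\begin{document}

\title[Formal groups and bimodules]{Formal groups, bimodules and functors of finite degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schwede attached a ring spectrum $DB$ to each commutative ring $B$. He showed that the ring spectrum maps $H\mZ\to DB$, taken up to conjugation, form the classifying space of formal group laws over $B$ and their strict isomorphisms. We give a short proof of this theorem. Ring maps are treated as bimodules. The calculations of Mac\,Lane cohomology in the original argument are replaced by a vanishing theorem for functors of finite degree, which comes from the cup product in $\mathbb{CP}^\infty$. The vanishing theorem holds over every ring and confirms a conjecture of Schwede.
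\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of a theorem of Schwede \cite{Sch04} which recovers formal group laws from maps between ring spectra.

Let $B$ be a commutative ring. Substitution of power series over $B$ defines a ring spectrum $DB$, whose modules model the stabilization of augmented simplicial commutative $B$--algebras \cite{Sch01}. A formal group law $F$ over $B$, always 1--dimensional and commutative, evaluates integral linear combinations of variables as power series. This defines a ring spectrum map $F_*\colon H\mZ\to DB$, and strictly isomorphic laws give conjugate maps. We write $\FGL(B)$ for the classifying space of the groupoid of formal group laws and strict isomorphisms. We write $\Rg(H\mZ,DB)/\conj$ for the homotopy orbits of the space of ring maps under conjugation by the identity component of the homotopy units of $DB$.

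\begin{introtheorem}[Schwede]
For every commutative ring $B$, the comparison map
\[ \kappa\colon \FGL(B)\longrightarrow \Rg(H\mZ,DB)/\conj \]
induced by $F\mapsto F_*$ is a weak equivalence. In particular, strict isomorphism classes of formal group laws correspond bijectively to homotopy classes of ring spectrum maps $H\mZ\to DB$.
\end{introtheorem}

The only earlier proof known to us is the original one, which has three stages. The first filters $DB$ by the degree of power series. The second identifies the resulting spaces of derivations, by resolving ring spectra and comparing several bar constructions \cite[Sections 8--11]{Sch04}. The third shows that stabilizing a symmetric power functor does not change its Mac\,Lane cohomology \cite[Section 12]{Sch04}. That stage is an induction over prime powers using Koszul and de Rham complexes, and it depends on the calculations of Franjou and Pirashvili \cite{FP}. Schwede asks for an argument that avoids those calculations \cite[Remark 12.2]{Sch04}.

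We keep the filtration and replace the other two stages. A ring map up to conjugation is a bimodule which is free of rank one on one side. In these terms each layer of $\kappa$ simply sends an extension of functors to the underlying extension of bimodules, and no resolutions are needed. The following result shows that this operation is an equivalence. Here $\F$ is the category of reduced functors from finitely generated free abelian groups to abelian groups, and $I\in\F$ is the inclusion.

\begin{introtheorem}
Let $G$ be a simplicial object of $\F$ which has finite degree and trivial stable homotopy groups. Then the hyper-Ext groups $\Ext^m_\F(I,G)$ vanish for all integers $m$.
\end{introtheorem}

The proof takes about a page. A generator of $H_{2d}(K(\mZ,2))$ gives a natural map $\Sigma^{2d}G(V)\to G(\Sigma^2V)$. If $G$ has degree $d$, then the cofibre has smaller degree, so by induction the map is bijective on $\Ext^*_\F(I,-)$. If $d\geq2$, then the corresponding map for $I$ is null, so by naturality the map is also zero on $\Ext^*_\F(I,-)$.

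Several ingredients come from earlier work. The filtration and its description by cocycles are taken from \cite{Sch04} and Lazard \cite{Lazard}. For the passage from ring maps to bimodules see Dwyer and Hess \cite{DH}. Theorem \ref{singular} is a form of the known relation between derivations and topological Hochschild cohomology, see Lazarev \cite{Lazarev}; we prove it by the looping argument familiar from deformation theory. The adjunction in Section \ref{sec adjunction} is a version of \cite[Section 6]{Sch01}, and we prove what we need of it. We have not found the vanishing theorem or its proof in the literature. Its closest relatives are Pirashvili's vanishing lemma for diagonalizable functors \cite{Pira}, and the theorem of Nikolaus and Scholze that chain complexes have no Tate diagonal \cite[Theorem III.1.10]{NS}. For symmetric powers, the double suspension that we use is described by the classical d\'ecalage isomorphism \cite[I.4.3.2]{Illusie}.

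\medskip\noindent
{\bf Prerequisites}\quad
We use the basic language of $\infty$--categories, ring spectra and modules \cite{HTT,HA}. The more specific inputs are four general facts listed in \ref{foundations} and two classical results stated in \ref{classical}. From \cite{Sch04} we take only the definitions of the objects and of the map that occur in the theorem.

\bigskip\noindent
{\bf Outline of the paper}

\smallskip\noindent
{\bf Section \ref{sec review}}\quad We fix notation and state the results that we quote.

\smallskip\noindent
{\bf Section \ref{sec comparison}}\quad We recall $\kappa$ and identify its target with a space of bimodules.

\smallskip\noindent
{\bf Section \ref{sec singular}}\quad We describe that space for a split singular extension of $H\mZ$.

\smallskip\noindent
{\bf Section \ref{sec filtration}}\quad We reduce the main theorem to Theorem \ref{criterion}, which compares maps of functors with maps of bimodules.

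\smallskip\noindent
{\bf Section \ref{sec adjunction}}\quad We reduce Theorem \ref{criterion} to the vanishing theorem.

\smallskip\noindent
{\bf Section \ref{sec vanishing}}\quad We prove the vanishing theorem. This section depends only on Section \ref{sec review}.

\smallskip\noindent
{\bf Section \ref{sec perspectives}}\quad We replace $\mZ$ by an arbitrary ring and obtain Schwede's conjecture on Mac\,Lane cohomology.

\section{Review of Gamma-rings and functors}\label{sec review}

We do not distinguish between a groupoid and its nerve. A space of objects of an $\infty$--category is a union of components of its maximal $\infty$--groupoid. Smash products of spectra and modules are derived. The sphere $S^m$ is the $m$-th smash power of $S^1=\Delta^1/\partial\Delta^1$, and $\rZ[K]$ is the reduced free abelian group on a pointed set or pointed simplicial set $K$.

\begin{para}\label{foundations}
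{\bf Gamma-rings}\quad
A $\Gamma$--space $X$ is a functor from finite pointed sets to pointed simplicial sets with $X(*)=*$. It is evaluated on spheres degreewise, by taking the diagonal. This gives a connective spectrum with $\pi_nX=\colim_m\pi_{n+m}X(S^m)$. A Gamma-ring $R$ has natural products $R(K)\sm R(L)\to R(K\sm L)$ which are associative and unital. Throughout the paper
\[ A=H\mZ \]
is the Gamma-ring with $A(K)=\rZ[K]$ and $a\cdot a'=a\otimes a'$. We use the following facts.
\begin{enumerate}
\item[(a)] $\Gamma$--spaces and Gamma-rings model connective spectra and connective associative ring spectra, and strict bimodules functorially determine bimodule spectra. If $Q$ is a cofibrant and $R$ a fibrant Gamma-ring, then the simplicial set $\map(Q,R)$ of Gamma-ring maps models the space $\Rg(Q,R)$ of ring spectrum maps. See \cite{BF,Sch99,MMSS} and \cite[Section 4.1.8]{HA}.
\item[(b)] Suppose $X$ is very special, that is, the maps $X(K\vee L)\to X(K)\times X(L)$ are weak equivalences and the monoid $\pi_0X(1^+)$ is a group. Then $X(1^+)\to\Omega^\infty X$ is a weak equivalence \cite[Proposition 1.4]{Segal}, \cite[Theorem 4.2]{BF}.
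\item[(c)] The assembly map from the derived smash product of $\Gamma$--spaces $X$ and $Y$ to their composite $X\circ Y$ is a stable equivalence \cite[Proposition 5.23]{Lydakis}.
\item[(d)] For a map $f\colon Q\to R$ of ring spectra, let ${}_fR$ be the $Q$--$R$--bimodule $R$ with left action through $f$. Then $f\mapsto{}_fR$ identifies $\Rg(Q,R)$ with the homotopy fibre over $R$ of the forgetful map from the space of $Q$--$R$--bimodules to the space of right $R$--modules. This is the universal property of $R$ as the endomorphism ring of the right module $R$ \cite[Section 4.7.1]{HA}.
\end{enumerate}
\end{para}

\begin{para}\label{functors}
{\bf Functors and bimodules}\quad
Let $\F$ be the abelian category of functors $G$ from finitely generated free abelian groups to abelian groups with $G(0)=0$. A \emph{simplicial functor} is a simplicial object of $\F$. Inverting the objectwise weak equivalences of simplicial functors gives a presentable $\infty$--category $\D$, with suspension $\Sigma G=\rZ[S^1]\otimes G$. By the Dold--Kan correspondence, $\D$ is the connective part of the derived $\infty$--category of $\F$. We write $\Ext^m_\F$, for $m\in\mZ$, for the graded morphism groups of the derived category.

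Following \cite{PW}, a simplicial functor $G$ has an associated $A$--bimodule $G^!$ with $G^!(K)=G(\rZ[K])$. An element $a=\sum a_i\,i$ of $A(K)$ acts on $g\in G^!(L)$ by
\begin{equation}\label{actions}
a\cdot g=\sum_i a_i\,G(i\otimes-)(g),\qquad g\cdot a=G(-\otimes a)(g).
\end{equation}
For the inclusion functor $I$ we have $I^!=A$. The formula
\[ \pi_nG^!=\colim_m\pi_{n+m}G(\rZ[S^m]) \]
shows that $(-)^!$ preserves weak equivalences and direct sums, and takes short exact sequences to cofibre sequences. So it defines a colimit-preserving functor $\D\to\Bim$ to the $\infty$--category of connective $A$--bimodules in spectra.

For objects $X$ and $Y$ of a stable $\infty$--category, $\E(X,Y)$ denotes the space of \emph{extensions}, that is, of cofibre sequences $Y\to E\to X$ with fixed ends. The connecting map gives an equivalence $\E(X,Y)\simeq\Map(X,\Sigma Y)$. If $G$ lies in $\F$, then so does every extension of $I$ by $G$. In that case $\E(I,G)$ is the groupoid of short exact sequences $0\to G\to E\to I\to0$ in $\F$.
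\end{para}

\begin{para}\label{degree}
{\bf Degree}\quad
The cross-effect $\cross_dG(V_1,\dots,V_d)$ is the common kernel of the $d$ maps out of $G(V_1\oplus\dots\oplus V_d)$ that omit one summand \cite[Section 9]{EM}. It is a natural direct summand, so it is exact in $G$. It is symmetric in its variables, it vanishes if one of them is zero, and
\[ \cross_dG(V\oplus V',\dots)\cong\cross_dG(V,\dots)\oplus\cross_dG(V',\dots)\oplus\cross_{d+1}G(V,V',\dots). \]
A simplicial functor $G$ has \emph{degree at most $d$} if all values of $\cross_{d+1}G$ are weakly contractible. In that case $\cross_dG$ preserves finite direct sums in each variable, up to weak equivalence. Functors of degree at most $d$ are closed under cofibres. If $\Sy^k$ denotes the $k$-th symmetric power, then $B\otimes\Sy^k$ has degree at most $k$.

If $G$ has degree at most $1$, then $G^!$ is very special. So \ref{foundations}(b) gives
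\begin{equation}\label{linear}
G(\mZ)\xrightarrow{\ \sim\ }\Omega^\infty G^!\qquad\text{for $G$ of degree at most }1.
\end{equation}
\end{para}

\begin{para}\label{DB}
{\bf The Gamma-ring $DB$}\quad
Let $DB(K)$ be the set of power series over $B$ without constant term whose variables are the elements of $K$, with the basepoint set equal to zero. For $p\in DB(K)$ and $q\in DB(L)$, the product $p\cdot q$ arises from $p$ by substituting $q(i\sm-)$ for each variable $i\in K$. Discarding terms of degree greater than $k$ gives a quotient Gamma-ring $D_kB$. We put $D_\infty B=DB$. Then $D_1B=HB$, and as $\Gamma$--spaces
\[ D_kB=\prod_{1\leq j\leq k}(B\otimes\Sy^j)^!. \]

A \emph{$k$--bud} is a series $F(x,y)$, taken modulo degree $k+1$, which satisfies the unit, commutativity and associativity axioms of a formal group law. Let $\Phi_k\subset D_kB(1^+)$ be the group of series with linear term $x$. Let $\Bud_k$ be the groupoid of $k$--buds in which a morphism $F\to F'$ is an element $\varphi\in\Phi_k$ with $\varphi(F(x,y))=F'(\varphi(x),\varphi(y))$. Thus $\Bud_\infty=\FGL(B)$.

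A $k$--bud $F$ makes $D_kB(K)$ into an abelian group by $p+_Fq=F(p,q)$. Let $F_*\colon\rZ[K]\to D_kB(K)$ be the homomorphism that sends each $i\in K$ to the variable $i$. Substitution respects $+_F$, so
\begin{equation}\label{left action}
F_*\Big(\sum a_i\,i\Big)\cdot q=\sum a_i\,q(i\sm-),\qquad\text{the right side formed with }+_F.
\end{equation}
Hence $F_*\colon A\to D_kB$ is a map of Gamma-rings. A morphism $\varphi\colon F\to F'$ satisfies $F'_*=\varphi\cdot F_*\cdot\varphi^{-1}$.
\end{para}

\begin{para}\label{classical}
{\bf Two classical results}\quad
We use the following theorems of Lazard and of Dold and Puppe.
\begin{enumerate}
\item[(a)] For $k\geq2$, every $(k-1)$--bud over $B$ is the truncation of a $k$--bud \cite{Lazard}, \cite[III.1]{Froehlich}.
\item[(b)] For $m\geq2$ and $j\geq1$, the homotopy groups of $\Sy^j(\rZ[S^m])$ vanish below dimension $m+2j-2$ \cite[Section 12]{DP}.
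\end{enumerate}
The simplicial abelian group in (b) is degreewise free, so the bound persists after tensoring with $B$. Homotopy groups of simplicial abelian groups commute with products. Therefore the fibre of $DB\to D_kB$ has no homotopy below dimension $2k$, and $\pi_0(B\otimes\Sy^k)^!=0$ for $k\geq2$. In particular, the linear term identifies $\pi_0D_kB$ with $B$ for all $1\leq k\leq\infty$.
\end{para}

\section{The comparison map and bimodules}\label{sec comparison}

We first state the main theorem precisely. Then we translate it into a statement about bimodules in which no choices of models remain.

\begin{para}\label{kappa}
{\bf The map $\kappa$}\quad
Fix a cofibrant replacement $A^c\to A$ of Gamma-rings. By a \emph{pair} $(R,U)$ we mean a Gamma-ring $R$, a simplicial group $U$, and a monoid map $U\to R(1^+)$ whose image in $\pi_0R$ is $\{1\}$. The group $U$ acts on $R$ by conjugation, and the homotopy orbit space
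\[ O(R,U)=\map(A^c,R)_{hU} \]
is a functor of the pair. We call a pair \emph{full} if $R$ is fibrant and $U$ maps by a weak equivalence to the component of $1$ in $R(1^+)$.

The assignment $F\mapsto F_*$ defines maps $\Bud_k\to O(D_kB,\Phi_k)$. To define $\kappa$, Schwede \cite[Sections 4 and 5]{Sch04} chooses maps of pairs
\[ (DB,\Phi_\infty)\longrightarrow(R^f,\Phi_\infty)\longleftarrow(R_1,\Phi_\infty)\longrightarrow(R_3,U). \]
Here all three Gamma-ring maps are stable equivalences, $R^f$ and $R_1$ are fibrant, and $(R_3,U)$ is full. By definition $\Rg(H\mZ,DB)/\conj=O(R_3,U)$, and $\kappa$ is the weak map
\begin{multline*}
\FGL(B)\longrightarrow O(DB,\Phi_\infty)\longrightarrow O(R^f,\Phi_\infty)\\
\xleftarrow{\ \sim\ }O(R_1,\Phi_\infty)\longrightarrow O(R_3,U).
\end{multline*}
(In \cite{Sch04} it is made into an actual map by pulling back the source along the backward arrow.) Our proof applies to every choice of such data.
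\end{para}

\begin{theorem}\label{main}
For every commutative ring $B$, the map
\[ \kappa\colon\FGL(B)\longrightarrow\Rg(H\mZ,DB)/\conj \]
is a weak equivalence.
\end{theorem}

The group $U$ is connected, so passing to homotopy orbits does not change the set of components. Hence Theorem \ref{main} includes the statement about homotopy classes in the introduction.

\begin{para}
{\bf Bimodules of rank one}\quad
Let $R$ be a connective ring spectrum. We denote by $\M(R)$ the space of $A$--$R$--bimodules $N$ equipped with a class $e\in\pi_0N$ that is a basis of $N$ as a right $R$--module. Only the homotopy class $e$ is part of the structure, not a representative of it. Extension of scalars makes $\M$ a functor of $R$.

The space of right $R$--modules with such a class is connected. Its loop space is the component $R^\times_1$ of $1$ in $\Omega^\infty R$, acting by left multiplication. So it is the classifying space $\bB R^\times_1$, which is simply connected. By \ref{foundations}(d), forgetting the left action gives a natural homotopy fibre sequence
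\begin{equation}\label{fibre sequence}
\Rg(A,R)\longrightarrow\M(R)\longrightarrow\bB R^\times_1.
\end{equation}
\end{para}

\begin{lemma}\label{M properties}
{\rm(a)} The space $\M(HC)$ is contractible for every ring $C$.

{\rm(b)} Consider a homotopy cartesian square of connective ring spectra whose vertical maps have a $0$--connected fibre $J$. Then $\M$ takes it to a homotopy cartesian square.

{\rm(c)} The map $\M(DB)\to\holim_k\M(D_kB)$ is an equivalence.
\end{lemma}

\begin{proof}
The base of \eqref{fibre sequence} is connected, so it suffices to prove each assertion for the base and for the fibre.

(a) The space $\Rg(A,HC)$ is equivalent to the set of ring homomorphisms $\mZ\to C$, and $(HC)^\times_1$ is contractible.

(b) The functor $\Rg(A,-)$ preserves homotopy limits. The vertical maps are bijective on $\pi_0$, so after applying $(-)^\times_1$ both have fibre $\Omega^\infty J$. Thus the map between the vertical fibres of the square of classifying spaces becomes an equivalence after looping. These fibres are connected, because the classifying spaces are simply connected. So that map is an equivalence.

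(c) By \ref{classical}, the connectivity of $DB\to D_kB$ tends to infinity with $k$. So $DB$ is the homotopy limit of the $D_kB$, and $\bB(DB)^\times_1$ is the homotopy limit of the spaces $\bB(D_kB)^\times_1$.
\end{proof}

\begin{construction}\label{theta}
For every pair $(R,U)$ we define a map
\[ \theta\colon O(R,U)\longrightarrow\M(R). \]
An $n$--simplex of $\map(A^c,R)$ is a Gamma-ring map $f\colon A^c\to R^{\Delta^n}$, where the cotensor is formed objectwise. Consider the category whose objects are these $(n,f)$. A morphism $(n,f)\to(m,f')$ consists of a simplicial operator $\alpha\colon[m]\to[n]$ and an element $u\in U_m$ with $f'=u\cdot\alpha^*f\cdot u^{-1}$. This category is the Grothendieck construction of the simplicial action groupoid. The nerve of a Grothendieck construction models the homotopy colimit \cite[Theorem 1.2]{Thomason}, so the nerve of our category is naturally equivalent to $O(R,U)$.

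We send $(n,f)$ to the bimodule ${}_fR^{\Delta^n}$ with the class of $1$. Here $R$ acts from the right through the objectwise homotopy equivalence $R\to R^{\Delta^n}$. We send $(\alpha,u)$ to the map $r\mapsto u\cdot\alpha^*r$, which is an equivalence of bimodules preserving the class of $1$. This functor defines $\theta$.

A map of pairs induces maps between these bimodules which commute strictly with all $(\alpha,u)$. They take basis to basis, so they exhibit their targets as extensions of scalars. Hence $\theta$ is a natural transformation of functors on the category of pairs.
\end{construction}

\begin{lemma}\label{full}
If $(R,U)$ is full, then $\theta$ is an equivalence.
\end{lemma}

\begin{proof}
The right modules and right module maps in Construction \ref{theta} do not depend on $f$. So $\theta$ is part of a map from the homotopy fibre sequence
\[ \map(A^c,R)\longrightarrow O(R,U)\longrightarrow\bB U \]
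to \eqref{fibre sequence}. On fibres it sends a ring map to the left action that it defines, which is an equivalence by \ref{foundations}(a) and (d). On bases it deloops the map $U\to R^\times_1$ given by left multiplication, which is an equivalence by assumption.
\end{proof}

For $1\leq k\leq\infty$ let
\[ \theta_k\colon\Bud_k\longrightarrow O(D_kB,\Phi_k)\xrightarrow{\ \theta\ }\M(D_kB) \]
be the composite. It sends $F$ to the bimodule ${}_{F_*}D_kB$, and $\varphi$ to left multiplication by $\varphi$. We apply the natural transformation $\theta$ to the chain of pairs in \ref{kappa}. The functor $\M$ takes the three ring maps to equivalences, and Lemma \ref{full} applies to the last pair. This identifies $\kappa$ with $\theta_\infty$. So Theorem \ref{main} is the case $k=\infty$ of the following statement.

\begin{theorem}\label{buds}
The map $\theta_k\colon\Bud_k\to\M(D_kB)$ is an equivalence for all $1\leq k\leq\infty$.
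\end{theorem}

\section{Bimodules over singular extensions}\label{sec singular}

The layers of the tower $\{\M(D_kB)\}$ will be values of $\M$ on split singular extensions of $A$. Here we identify those values.

\begin{construction}\label{epsilon}
Let $G$ be a simplicial functor with $\pi_0G^!=0$. Let $R_G$ be the Gamma-ring $A\times G^!$ with product
\[ (a,g)\cdot(a',g')=(a\cdot a',\ a\cdot g'+g\cdot a'). \]
There is a cofibre sequence $G^!\to R_G\to A$ of $R_G$--$A$--bimodules. The right action on the middle term is through $a\mapsto(a,0)$, and the left action on the outer terms is through the projection $R_G\to A$.

For $N\in\M(R_G)$ we apply $N\sm_{R_G}-$ to this sequence. The space $\M(A)$ is contractible, so $N\sm_{R_G}A$ is canonically equivalent to the bimodule $A$. Consequently $N\sm_{R_G}G^!\simeq(N\sm_{R_G}A)\sm_AG^!$ is canonically equivalent to $G^!$. We obtain an extension of $A$--bimodules $G^!\to N\to A$, and hence a map
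\[ \epsilon_G\colon\M(R_G)\longrightarrow\E(A,G^!) \]
which is natural in $G$.

If $f\colon A\to R_G$ is a Gamma-ring section of the projection, then $\epsilon_G$ takes ${}_fR_G$ to the evident extension $G^!\to{}_fR_G\to A$. Left multiplication by an element $(1,g)\in R_G(1^+)$ induces the identity on $G^!$ and on $A$, and $\epsilon_G$ takes it to the resulting isomorphism of extensions.
\end{construction}

\begin{theorem}\label{singular}
The map $\epsilon_G$ is an equivalence for every simplicial functor $G$ with $\pi_0G^!=0$.
\end{theorem}

\begin{proof}
Put $H=\Sigma G$, and let $CG=\rZ[\Delta^1]\otimes G$ be the cone on $G$. Consider the square
\[ \xymatrix{G\ar[r]\ar[d]&CG\ar[d]\\0\ar[r]&H.} \]
Both $\M(R_{(-)})$ and $\E(A,(-)^!)$ take it to a homotopy cartesian square, and both take $0$ and $CG$ to contractible spaces. For the first functor this is Lemma \ref{M properties}(a) and (b). For the second it follows from $\E(A,-)\simeq\Map(A,\Sigma-)$. Therefore $\epsilon_G$ is equivalent to $\Omega\epsilon_H$, where the loops are based at the bimodule $R_H=A\sm_AR_H$ and at the split extension.

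A loop in $\M(R_H)$ is an endomorphism $\alpha$ of the $A$--$R_H$--bimodule $R_H$ that fixes the class of $1$; such an endomorphism is automatically invertible. By the adjunction between extension and restriction of scalars, it amounts to a map of $A$--bimodules
\[ (\alpha_0,\alpha_1)\colon A\longrightarrow R_H\simeq A\oplus H^! \]
in which $\alpha_0$ fixes the class of $1$. There is no condition on $\alpha_1$, since $\pi_0H^!=0$. The possible $\alpha_0$ form the contractible space $\Omega\M(A)$. So $\alpha\mapsto\alpha_1$ is an equivalence $\Omega\M(R_H)\to\Map_\Bim(A,H^!)$.

The map $\Omega\epsilon_H$ regards $\alpha$ as an automorphism of the split extension $H^!\to A\oplus H^!\to A$. The space of such automorphisms is identified with $\Map_\Bim(A,H^!)$ by the same matrix entry $\alpha_1$. Hence $\Omega\epsilon_H$ is an equivalence.
\end{proof}

\section{Induction over the filtration of $DB$}\label{sec filtration}

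In this section we deduce Theorem \ref{buds} from the following result, which is proved in the next two sections.

\begin{theorem}\label{criterion}
For every simplicial functor $G$ of finite degree, the map
\[ (-)^!\colon\Map_\D(I,G)\longrightarrow\Map_\Bim(A,G^!) \]
is an equivalence.
\end{theorem}

Fix an integer $k\geq2$ and a $k$--bud $F$ with truncation $\bar F\in\Bud_{k-1}$, and put $G=B\otimes\Sy^k$. The group $\Phi_k$ acts on the set of $k$--buds and surjects onto $\Phi_{k-1}$. So $\Bud_k\to\Bud_{k-1}$ is a fibration of groupoids, and its strict fibre $\Z$ over $\bar F$ is also the homotopy fibre.

\begin{para}\label{cocycles}
{\bf Buds as extensions of functors}\quad
The objects of $\Z$ are the $k$--buds $F+c$ with $c(x,y)\in G(\mZ^2)$ homogeneous of degree $k$. Comparing terms of degree $k$ shows that $F+c$ is a bud exactly when
\[ c(x,y)=c(y,x),\qquad c(x,y)+c(x+y,z)=c(x,y+z)+c(y,z). \]
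(The unit condition $c(x,0)=0$ follows by setting $y=z=0$.) The same equations say that the natural operation
\[ (v,g)+(v',g')=(v+v',\ g+g'+c(v,v')) \]
makes $E_c(V)=V\times G(V)$ into an abelian group for all $V$. Thus $F+c$ determines an extension $0\to G\to E_c\to I\to0$ in $\F$.

The morphisms $F+c\to F+c'$ in $\Z$ are the series $x+bx^k$ with
\[ c(x,y)+b(x+y)^k=c'(x,y)+bx^k+by^k. \]
This equation says that $(v,g)\mapsto(v,g+bv^k)$ is a homomorphism $E_c\to E_{c'}$. So we have defined a functor $E\colon\Z\to\E(I,G)$.
\end{para}

\begin{lemma}\label{Yoneda}
The functor $E\colon\Z\to\E(I,G)$ is an equivalence of groupoids.
\end{lemma}

\begin{proof}
By the Yoneda lemma, natural maps of sets $V^n\to X(V)$ correspond to elements of $X(\mZ^n)$, for every $X\in\F$. If $X$ is an extension of $I$ by $G$, then a lift of $1\in\mZ$ to $X(\mZ)$ therefore gives a natural set-theoretic section $s\colon V\to X(V)$. The natural map $s(v)+s(v')-s(v+v')$ has the form $c(v,v')$ with $c\in G(\mZ^2)$, and $(v,g)\mapsto s(v)+g$ identifies $E_c$ with $X$.

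An isomorphism of extensions $E_c\to E_{c'}$ has the form $(v,g)\mapsto(v,g+h(v))$ for a natural map of sets $h\colon V\to G(V)$. Since $G(\mZ)=B\cdot x^k$, we have $h(v)=bv^k$ for a unique $b\in B$.
\end{proof}

\begin{para}\label{layer}
{\bf Buds as bimodules}\quad
Define $\rho\colon R_G\to D_kB$ by $\rho(a,g)=F_*(a)+g$. In a substitution modulo degree $k+1$, terms of degree $k$ interact only with linear terms, and the linear term of $F_*(a)$ is $a$. This gives the two identities
\begin{align}
\rho(a,g)\cdot\rho(a',g')&=\rho(a\cdot a',\ a\cdot g'+g\cdot a'),\label{product}\\
\rho(a,g)+_{F+c}\rho(a',g')&=\rho(a+a',\ g+g'+c(a,a')).\label{sum}
\end{align}
By \eqref{product} we have a commutative square of Gamma-rings
\[ \xymatrix{R_G\ar[r]^-\rho\ar[d]&D_kB\ar[d]\\A\ar[r]_-{\bar F_*}&D_{k-1}B.} \]
It is a strict pullback. It is also homotopy cartesian, since the right vertical map is a product projection of $\Gamma$--spaces with fibre $G^!$. We have $\pi_0G^!=0$ by \ref{classical}. So by Lemma \ref{M properties}(a) and (b), $\M(R_G)$ is the homotopy fibre of $\M(D_kB)\to\M(D_{k-1}B)$ over $\theta_{k-1}(\bar F)$.

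For each object $F+c$ of $\Z$, the map $(F+c)_*$ lifts uniquely along $\rho$ to a section $f_c\colon A\to R_G$. A morphism $x+bx^k$ lifts to the unit $(1,bx^k)$ of $R_G(1^+)$, which conjugates $f_c$ into $f_{c'}$. So we get a map
\[ \theta'\colon\Z\longrightarrow O(R_G,G(\mZ))\xrightarrow{\ \theta\ }\M(R_G). \]
By the naturality of $\theta$, this is the map that $\theta_k$ and $\theta_{k-1}$ induce on homotopy fibres.
\end{para}

\begin{lemma}\label{square}
The following square commutes:
\[ \xymatrix@C=15mm{\Z\ar[r]^-{\theta'}\ar[d]_E&\M(R_G)\ar[d]^{\epsilon_G}\\
\E(I,G)\ar[r]_-{(-)^!}&\E(A,G^!).} \]
\end{lemma}

\begin{proof}
By Construction \ref{epsilon}, both composites come from functors to strict extensions of $A$--bimodules. We check that these functors are equal.

The object $F+c$ is sent to ${}_{f_c}R_G$ and to $E_c^!$. Both have underlying $\Gamma$--space $A\times G^!$, the same maps from $G^!$ and to $A$, and right action $(a,g)\cdot a'=(a\cdot a',g\cdot a')$. The pullback $R_G(K)$ inherits a group law from $+$ on $A(K)$ and $+_{F+c}$ on $D_kB(K)$. By \eqref{sum} this is the group law of $E_c(\rZ[K])$. By \eqref{left action}, left multiplication by $f_c(\sum a_i\,i)$ sends $r$ to $\sum a_i\,r(i\sm-)$, formed with this group law. By \eqref{actions} that is the left action on $E_c^!$.

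Both functors send the morphism $x+bx^k$ to the map $(a,g)\mapsto(a,g+ba^k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{buds}, assuming Theorem \ref{criterion}]
The groupoid $\Bud_1$ is trivial and $\M(D_1B)=\M(HB)$ is contractible, so $\theta_1$ is an equivalence.

Let $2\leq k<\infty$, and assume that $\theta_{k-1}$ is an equivalence. It suffices to show that $\theta_k$ is an equivalence on the homotopy fibres over each $(k-1)$--bud $\bar F$. By \ref{classical}(a) we can extend $\bar F$ to a $k$--bud $F$, so the map on fibres is the map $\theta'$ of \ref{layer}. In the square of Lemma \ref{square}, the vertical maps are equivalences by Lemma \ref{Yoneda} and Theorem \ref{singular}. The lower map is an equivalence by Theorem \ref{criterion}, applied to $\Sigma G$. So $\theta'$ is an equivalence, and hence so is $\theta_k$.

Finally, $\Bud_\infty$ is the limit of the tower of fibrations $\{\Bud_k\}$, so it is also the homotopy limit. By Lemma \ref{M properties}(c), the map $\theta_\infty$ is the homotopy limit of the equivalences $\theta_k$.
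\end{proof}

\section{An adjunction}\label{sec adjunction}

We now reduce Theorem \ref{criterion} to a statement about functors alone.

\begin{theorem}\label{vanishing}
Let $G$ be a simplicial functor of finite degree with $\pi_*G^!=0$. Then $\Ext^m_\F(I,G)=0$ for all $m\in\mZ$.
\end{theorem}

The functor $(-)^!\colon\D\to\Bim$ preserves colimits, and both $\infty$--categories are presentable. So it has a right adjoint $\Rc$ \cite[Corollary 5.5.2.9]{HTT}.

\begin{lemma}\label{adjoint}
For every $N\in\Bim$, the simplicial functor $\Rc N$ has degree at most $1$, and the counit $(\Rc N)^!\to N$ is an equivalence.
\end{lemma}

\begin{proof}
The projective functor $P_V=\rZ[\Hom(V,-)]$ represents evaluation at $V$. So there is a natural equivalence
\[ (\Rc N)(V)\simeq\Map_\Bim(P_V^!,N). \]
The projections of $V\oplus V'$ induce a map $P_V\oplus P_{V'}\to P_{V\oplus V'}$. Its value on $\rZ[S^m]$ is the inclusion $\rZ[X\vee X']\to\rZ[X\times X']$, where $X=\Hom(V,\rZ[S^m])$ and $X'=\Hom(V',\rZ[S^m])$. These two spaces are $(m-1)$--connected, so the cokernel $\rZ[X\sm X']$ is $(2m-1)$--connected. Hence $P_V^!\oplus P_{V'}^!\to P_{V\oplus V'}^!$ is a stable equivalence. It follows that $(\Rc N)(V\oplus V')\to(\Rc N)(V)\times(\Rc N)(V')$ is an equivalence, which is the first claim.

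Put $P=P_\mZ$, so that $P^!=A\circ A$. By \eqref{actions}, the bimodule map $A\sm A\to P^!$ determined by $[1]\in P(\mZ)$ is the assembly map. So by \ref{foundations}(c), $P^!$ is the free bimodule on $[1]$. Now consider the composite
\[ \Map_\D(P,\Rc N)\longrightarrow\Map_\Bim(P^!,(\Rc N)^!)\longrightarrow\Map_\Bim(P^!,N), \]
which is the adjunction equivalence. The first map is $(\Rc N)(\mZ)\to\Omega^\infty(\Rc N)^!$, an equivalence by \eqref{linear}. So the second map, which is $\Omega^\infty$ of the counit, is an equivalence. Both bimodules are connective, so the counit is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}, assuming Theorem \ref{vanishing}]
Let $C$ be the cofibre of the unit $G\to\Rc(G^!)$. By the first part of Lemma \ref{adjoint}, $C$ has finite degree. By the second part and a triangle identity, $(-)^!$ takes the unit to an equivalence, so $\pi_*C^!=0$. Theorem \ref{vanishing} gives $\Ext^m_\F(I,C)=0$ for all integers $m$. Hence
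\[ \Map_\D(I,G)\longrightarrow\Map_\D(I,\Rc(G^!))\simeq\Map_\Bim(A,G^!) \]
is an equivalence.
\end{proof}

\section{Cohomology of functors of finite degree}\label{sec vanishing}

It remains to prove Theorem \ref{vanishing}. Let $W=\rZ[S^2]$. This simplicial abelian group is finitely generated and free in each dimension, and its underlying space is a $K(\mZ,2)$. So $H^*(W;\mZ)=\mZ[t]$, where $t$ restricts to a generator of the cohomology of $S^2\subset W$.

\begin{construction}\label{beta}
For a simplicial functor $G$ we define a simplicial functor $TG$ by
\[ (TG)(V)_n=G_n(V\otimes W_n). \]
The functor $T$ preserves weak equivalences and commutes with $\Sigma$, and $TI\cong\Sigma^2I$. We have $(TG)^!(S^m)=G^!(S^m\sm S^2)$, compatibly with the spectrum structure maps. Therefore
\begin{equation}\label{shift}
\pi_n(TG)^!\cong\pi_{n-2}G^!.
\end{equation}

Fix $d\geq2$. Choose a map of simplicial abelian groups $z\colon\rZ[S^{2d}]\to\rZ[W]$ that represents the class in $H_{2d}(W)$ on which $t^d$ takes the value $1$. Define
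\[ \beta_G\colon\ \Sigma^{2d}G=\rZ[S^{2d}]\otimes G\xrightarrow{\ z\otimes1\ }\rZ[W]\otimes G\longrightarrow TG, \]
where the second map sends $[w]\otimes g$ to $G(-\otimes w)(g)$. The map $\beta_G$ is strictly natural in $G$, so it is also natural for morphisms in the homotopy category of $\D$. Permuting tensor factors identifies $\beta_{\Sigma G}$ with $\Sigma\beta_G$.
\end{construction}

\begin{lemma}\label{zero}
For every simplicial functor $G$, the map $\beta_G$ induces the zero map on $\Ext^*_\F(I,-)$.
\end{lemma}

\begin{proof}
Up to a shift, every element of $\Ext^*_\F(I,\Sigma^{2d}G)$ has the form $\Sigma^{2d}f$. Here $f\colon\Sigma^rI\to\Sigma^sG$ is a morphism in the homotopy category of $\D$, with $r,s\geq0$. By naturality,
\[ \beta_{\Sigma^sG}\circ\Sigma^{2d}f=Tf\circ\beta_{\Sigma^rI}. \]
The map $\beta_{\Sigma^rI}\colon\Sigma^{r+2d}I\to\Sigma^{r+2}I$ is an element of $\Ext_\F^{2-2d}(I,I)$. This group is zero because $2-2d<0$.
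\end{proof}

\begin{lemma}\label{lower degree}
If $G$ has degree at most $d$, then the cofibre of $\beta_G$ has degree at most $d-1$.
\end{lemma}

\begin{proof}
We have to show that $\cross_d\beta_G$ is a weak equivalence. Put $X=\cross_dG$ and fix $V_1,\dots,V_d$. Since $X$ vanishes when one of its variables is zero, there is a well-defined map
\begin{align*}
\tau\colon\ \rZ[W^{\sm d}]\otimes X(V_1,\dots,V_d)&\longrightarrow X(V_1\otimes W,\dots,V_d\otimes W),\\
[w_1\sm\dots\sm w_d]\otimes x&\longmapsto X(-\otimes w_1,\dots,-\otimes w_d)(x).
\end{align*}
The target is formed diagonally, and it is the value of $\cross_d(TG)$. The map $\beta_G$ uses the same element $w$ on every summand of $V_1\oplus\dots\oplus V_d$. So
\[ \cross_d\beta_G=\tau\circ(\delta_*z\otimes1), \]
where $\delta\colon W\to W^{\sm d}$ is the diagonal.

Let $j\colon S^{2d}=(S^2)^{\sm d}\to W^{\sm d}$ be the inclusion. By the K\"unneth theorem, evaluation of $t\times\dots\times t$ is an isomorphism $H_{2d}(W^{\sm d})\cong\mZ$, and $j$ represents a generator. We orient $S^{2d}$ so that this generator has value $1$. Since $\delta^*(t\times\dots\times t)=t^d$, the class of $\delta_*z$ has value $1$ as well. Hence $\delta_*z$ and $j_*$ are homotopic as maps of simplicial abelian groups $\rZ[S^{2d}]\to\rZ[W^{\sm d}]$.

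So it suffices to show that $\tau\circ(j_*\otimes1)$ is a weak equivalence. This map is the diagonal of a map of bisimplicial abelian groups, with one direction coming from $S^2$ and the other from $G$. Fix a dimension $n$ in the first direction, and let $L$ be the finite set of $n$--simplices of $S^2$ other than the basepoint. In that dimension the map is
\[ \bigoplus_{L^d}X(V_1,\dots,V_d)\longrightarrow X(V_1^{\oplus L},\dots,V_d^{\oplus L}), \]
induced by the inclusions of summands. It is a weak equivalence, because by \ref{degree} the functor $X$ preserves finite sums in each variable up to weak equivalence. Hence the diagonal is a weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
Let $G$ have degree at most $d$, with $\pi_*G^!=0$. We use induction on $d$. If $d=1$, then $G(\mZ)$ is weakly contractible by \eqref{linear}. So every $G(\mZ^n)\simeq G(\mZ)^n$ is weakly contractible, and $G$ is zero in $\D$.

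Let $d\geq2$, and let $C$ be the cofibre of $\beta_G\colon\Sigma^{2d}G\to TG$. Then $\pi_*C^!=0$ by \eqref{shift}, and $C$ has degree at most $d-1$ by Lemma \ref{lower degree}. By induction $\Ext^*_\F(I,C)=0$. So $\beta_G$ induces an isomorphism
\[ \Ext^*_\F(I,\Sigma^{2d}G)\longrightarrow\Ext^*_\F(I,TG). \]
By Lemma \ref{zero} this isomorphism is the zero map. Therefore $\Ext^*_\F(I,G)=0$.
\end{proof}

This completes the proofs of Theorems \ref{criterion}, \ref{buds} and \ref{main}.

\section{Perspectives}\label{sec perspectives}

The argument of Section \ref{sec vanishing} is not tied to the integers. Let $\Lambda$ be any ring. Let $\F(\Lambda)$ be the category of reduced functors from finitely generated free $\Lambda$--modules to $\Lambda$--modules, and let $I$ again denote the inclusion. For $G\in\F(\Lambda)$ let $G\to QG$ be the Dold--Puppe stabilization, modelled by Mac\,Lane's cubical construction and viewed as a map of simplicial functors. Its target has degree at most $1$, and it is an isomorphism on the stable homotopy groups $\colim_m\pi_{*+m}G(\Lambda\otimes\rZ[S^m])$; see \cite[Sections 6 and 7]{JM}.

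\begin{theorem}\label{any ring}
For every ring $\Lambda$, every functor $G\in\F(\Lambda)$ of finite degree and every integer $m$, the map
\[ \Ext^m_{\F(\Lambda)}(I,G)\longrightarrow\Ext^m_{\F(\Lambda)}(I,QG) \]
is an isomorphism.
\end{theorem}

\begin{proof}
Put $G^!(K)=G(\Lambda\otimes\rZ[K])$. If $V$ is a finitely generated free $\Lambda$--module, then so is $V\otimes_\mZ W_n$, and the maps $-\otimes w$ are $\Lambda$--linear. So Construction \ref{beta}, Lemmas \ref{zero} and \ref{lower degree}, and the proof of Theorem \ref{vanishing} apply unchanged in $\F(\Lambda)$, with $G(\Lambda)$ in place of $G(\mZ)$. The cofibre of $G\to QG$ has finite degree and trivial stable homotopy groups. Hence $\Ext^*_{\F(\Lambda)}(I,-)$ vanishes on it.
\end{proof}

Some finiteness assumption is necessary. For the colimit of the functors $\mZ/p\otimes\Sy^{p^h}$ along the Frobenius maps, the conclusion fails \cite[Example 11.3]{Sch04}.

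\begin{para}
{\bf Formal modules}\quad
Take $\Lambda$ commutative and $G=M\otimes_\Lambda\Sy^k$, for a $\Lambda$--module $M$ and $k\geq1$. Then Theorem \ref{any ring} is the hypothesis of \cite[Theorem 13.7]{Sch04}, which Schwede conjectured to hold for all rings. He states there that his arguments adapt, under this hypothesis, to identify $\Rg(HR,DB)/\conj$ with the groupoid of formal $R$--modules over $B$ and strict isomorphisms, for any ring $R$. We do not reprove that implication. Section \ref{sec filtration} uses Lazard's theorem that buds can be extended, and for general $R$ that step would have to be replaced by a comparison of obstruction classes.
\end{para}

\end{document}
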